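\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp bounds for subset selection]{Sharp Bounds for Subset Selection for Matrices with Fixed Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
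Given a fixed block $A$ and a matrix $B\in\R^{n\times m}$, one wants to append $k$
columns of $B$ to $A$ so that the result has a small pseudoinverse. We improve the
bound of Xie and Xu for this problem. For the Frobenius norm we find the best possible
constant whenever $\rank(A)<n$. For the spectral norm we prove a bound that reads
$m/(k+1-n^{3/2})$ when $A=0$, and we show that the exponent $3/2$ is optimal. Further
lower bounds determine the spectral worst case up to an absolute constant outside a
narrow range of $k$, and asymptotically for every prescribed spectrum when the
dimensions grow proportionally. The excluded range contains the conjecture of Goreinov,
Tyrtyshnikov and Zamarashkin. We leave it open for real matrices, but we show that for
complex matrices it fails by a power of $m$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Subset selection for matrices}
Let $A\in\R^{n\times\ell}$ and $B\in\R^{n\times m}$ satisfy $\rank([A\ B])=n$. We keep
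all of $A$ and add $k$ columns of $B$, aiming at a small Moore--Penrose pseudoinverse.
The case $A=0$ is the classical subset selection problem, which appears in experimental
design and low-rank approximation \cite{AB,KO}. For $\cS\subseteq[m]:=\{1,\dots,m\}$, let
$B_\cS$ consist of the columns of $B$ with indices in $\cS$. We set
\[
r:=\rank(A),\quad d:=n-r,\quad N:=m-d,\quad s:=k-d,\quad L:=\|A^\dagger B\|_F^2 .
\]
Thus $d$ columns are needed to reach full rank, and $s$ is the surplus. Let
$\tau_1\ge\tau_2\ge\cdots$ be the squared singular values of $A^\dagger B$, followed by
zeros.

\begin{problem}\label{prob}
For $d\le k\le m-1$ and $\xi\in\{2,F\}$, find the best upper bound on
\[
\rho_\xi(A,B,k):=\min\left\{
\frac{\|[A\ B_\cS]^\dagger\|_\xi^2}{\|[A\ B]^\dagger\|_\xi^2}
:\ |\cS|=k,\ \rank([A\ B_\cS])=n\right\}.
\]
\end{problem}

The main theorem of Xie and Xu \cite[Theorem 1.3]{XX} gives, for both norms,
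\begin{equation}\label{eq:XX}
\rho_\xi\le\Gamma(m,d,k)\Big(1+\frac LN\Big),\qquad
\Gamma(m,d,k):=\frac{\big(\sqrt{(k+1)N}+\sqrt{d(m-k-1)}\big)^2}{(s+1)^2}.
\end{equation}
This is their constant, rewritten using $(k+1)N-d(m-k-1)=m(s+1)$. It lies between one and
four times $(k+1)N/(s+1)^2$.

\subsection{Our contribution}
Our first result improves \eqref{eq:XX} in three ways.

\begin{theorem}\label{th:upper}
Let $\rank([A\ B])=n$, $d\le k\le m-1$ and $\xi\in\{2,F\}$.
\begin{enumerate}[\rm(i)]
\item $\displaystyle \rho_F\le 1+\frac{m-k}{s+1}\Big(1+\frac LN\Big)$.
\item $\rho_\xi\le1/\lambda_*$, where
\[
\lambda_*:=\sup_{b>0}\bigg\{(k+1)\bigg(\frac db+\sum_{j=1}^N
\frac{1+\tau_j}{1+b(1+\tau_j)}\bigg)^{-1}-b\bigg\}.
\]
\item For every integer $t\ge0$ with $(d+t)^{3/2}<k+1$,
\[
\rho_\xi\le\frac{m\,(1+\tau_{t+1})}{k+1-(d+t)^{3/2}} .
\]
\end{enumerate}
\end{theorem}

Part (i) is smaller than \eqref{eq:XX} by a factor of at least
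$\frac{(k+1)N}{(s+1)(N+1)}$. This factor is at least $1$ for $d\ge1$, and at least
$(d+1)/2$ when $k=d$.

Part (ii) is never worse than \eqref{eq:XX}. Indeed, by concavity, replacing every
$\tau_j$ with $L/N$ can only decrease $\lambda_*$, and this replacement gives
\eqref{eq:XX} by the computation in \cite[Lemma 3.5]{XX}. Unlike \eqref{eq:XX}, part (ii)
stays bounded when up to $s$ of the $\tau_j$ tend to infinity. Its proof is the known
barrier argument, and what we add is that it is asymptotically exact.

Part (iii) is new already for the classical problem. Taking $t=r$ gives the following.

\begin{corollary}\label{cor}
If $n^{3/2}<k+1\le m$, then $\rho_\xi\le m/(k+1-n^{3/2})$ for every fixed block $A$ and
both $\xi=2$ and $\xi=F$.
\end{corollary}

To measure how sharp these bounds are, let $\Gamma^*_\xi(m,d,k,L)$ be the supremum of
$\rho_\xi(A,B,k)$ over all $n$, $\ell$ and all real pairs $(A,B)$ with the given $m$ and
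$d$ and with $\|A^\dagger B\|_F^2\le L$. Parts (i)--(iii) below match the corresponding
parts of Theorem \ref{th:upper}.

\begin{theorem}\label{th:lower}
Let $1\le d\le k\le m-1$ and $L\ge0$.
\begin{enumerate}[\rm(i)]
\item $\displaystyle\Gamma_F^*(m,d,k,L)=1+\frac{m-k}{s+1}\Big(1+\frac LN\Big)$.
\item Let $m\to\infty$ with $d/m\to\alpha$ and $k/m\to\beta$, where $0<\alpha<\beta<1$.
For each $m$, prescribe $\tau_1\ge\dots\ge\tau_N\ge0$ with $\sum_j\tau_j=O(m)$. Then there
are pairs $(A,B)$ with these data for which $\rho_2=(1-o(1))/\lambda_*$.
\item If $n\ge3$ and $k\ge2n^2$, then for infinitely many $m$ there is
$B\in\R^{n\times m}$ with
\[
\rho_2(0,B,k)\ge\frac m{k+1-n^{3/2}/20}.
\]
\item There is an absolute constant $c>0$ such that
\[
c\left(\frac{(k+1)L}{(s+1)^2}+\frac{(k+1)N}{(s+1)^2+\min\{d,N\}}\right)
\le\Gamma_2^*(m,d,k,L)\le\frac{4(k+1)(N+L)}{(s+1)^2}.
\]
\end{enumerate}
\end{theorem}

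By (iv), the order of $\Gamma_2^*$ is determined whenever $L\ge N$ or
$(s+1)^2\ge\min\{d,N\}$. The remaining range contains the square case $A=0$, $k=n$. There
Goreinov, Tyrtyshnikov and Zamarashkin \cite{GTZ} conjectured that every real $n\times m$
matrix $Y$ with orthonormal rows has an $n\times n$ submatrix with
$\|Y_\cS^{-1}\|_2^2\le m$. We do not prove or disprove this conjecture. We show that its
complex form is false, even if $m$ is replaced by $Cm$ or by $m^{1.26}$.

\begin{theorem}\label{th:complex}
Let $h\ge1$, $m=3^h$ and $n=(m+1)/2$. There is an explicit $Y\in\C^{n\times m}$ with
$YY^*=I$ such that every invertible $n\times n$ submatrix satisfies
\[
\|Y_\cS^{-1}\|_2^2\ \ge\ \frac{4^h+1}{2}\ >\ \frac12\,m^{\log_34},
\qquad \log_34=1.2618\ldots
\]
\end{theorem}

So an argument that works over both fields, as the usual volume, barrier and interlacing
arguments do, cannot prove the conjecture even up to a constant. Proposition
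\ref{prop:real} shows that the mechanism behind Theorem \ref{th:complex} is absent over
$\R$.

\subsection{Related work}

\subsubsection{Lower bounds}
For $A=0$, lower bounds of order $m/k$ go back to \cite{AB}. The best general one recorded
in \cite{KO} is Osinsky's $(m-n+1)/(k-n+1)$. For $m=2n$ and $k=n+\lfloor\sqrt n\rfloor$ it
has order $\sqrt n$, whereas Theorem \ref{th:lower}(iv) gives the true order $n$. The
Alon--Boppana examples of \cite{NST} show that a relative loss of order $\sqrt{n/k}$ can
occur. By Corollary \ref{cor}, such a loss cannot persist for $k\gg n^2$.

\subsubsection{Restricted invertibility principle}
Lemma \ref{lem:K} turns Problem \ref{prob} into the selection of a principal submatrix.
Ravichandran \cite{Rav} treated that problem by interlacing polynomials and barrier
functions; see also \cite{NY,MSS}. Theorem \ref{th:upper}(ii) is an estimate of this kind,
and it is what the proof in \cite{XX} yields before Jensen's inequality is applied.
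Marcus, Spielman and Srivastava \cite{MSS} observed that their restricted invertibility
bound is the Marchenko--Pastur edge and is asymptotically sharp. Theorem
\ref{th:lower}(ii) is a statement of this type for an arbitrary spectrum, valid for all
subsets at once.

\subsubsection{Approximation bounds for $\xi=F$}
For $A=0$, the sharp bound $(m-n+1)/(k-n+1)$ is known \cite{HM,AB}; see \cite{KO2} for
recent algorithms. Youssef \cite{You} allowed a fixed block under the restriction
$k\ge n-\lfloor\|[A\ B]^\dagger A\|_F^2\rfloor$. Regularized volume sampling \cite{DW}
handles a block that is a multiple of the identity. Theorem \ref{th:upper}(i) recovers the
classical bound at $A=0$ and covers every $k\ge d$.

\subsubsection{Approximation bounds for $\xi=2$}
For $A=0$, the bound \eqref{eq:XX} was improved by Kozyrev and Osinsky \cite{KO} for small
$k$, and by Xu \cite{Xu} for $k$ near $n$ and for $n\le3$. Write a bound as
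$m/(k-\text{loss})$. For fixed $n\ge2$ and $m\gg k$, the loss in all these results is at
least of order $\sqrt k$. For $n=2$, even the exact root of the expected characteristic
polynomial has loss $\sqrt{k(m-k)/(m-1)}$ \cite{Xu}. The loss in Corollary \ref{cor} does
not grow with $k$, and the corollary beats \eqref{eq:XX} whenever $A=0$ and
$(n+\sqrt n)^2<k+1\le m/2$.

The classical rounding of designs with small support \cite{Puk} has a loss of order $n^2$.
A loss $O(n^{3/2})$ with a larger constant can also be deduced by combining that support
reduction with the one-sided spectral rounding of Lau and Zhou \cite{LZ}, which builds on
\cite{ALSW}. We have not seen this consequence stated, nor its optimality.

\subsubsection{The square case}
The classical upper bound is $1+n(m-n)$ \cite{HP}. It is sharpened in \cite{Xu,Sun}, but to
our knowledge no general bound of smaller order is known. The conjecture of \cite{GTZ}
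holds for $n=2$ \cite{SP} and for $m\le7$ \cite{ABDLR}. Over $\C$, Nesterenko \cite{Nes}
found the asymptotically sharp bound $m/(2-2/\sqrt3)$ for $n=2$, so the complex form was
known to fail by a constant factor. Theorem \ref{th:complex} shows that no constant
suffices.

\subsection{Our techniques}
All upper bounds are proved for the matrix $K=I-B^T(AA^T+BB^T)^{-1}B$. The Frobenius bound
combines volume sampling with Newton's inequalities. For Theorem \ref{th:upper}(iii) we
pass to a vertex of a linear program and round it by maximizing a penalized determinant,
in the spirit of the maximum volume principle. The lower bounds use explicit block
matrices, a lattice covering argument, and random matrices whose large deviations are
rare enough to survive a union bound over all subsets. The complex example consists of the
analytic martingales on a ternary tree. Every invertible submatrix is forced into the same
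recursive pattern, and each level multiplies the loss by $4$ but the size only by $3$.

\subsection{Organization}
Section \ref{sec:pre} collects the tools. Sections \ref{sec:upper}, \ref{sec:lower} and
\ref{sec:complex} prove Theorems \ref{th:upper}, \ref{th:lower} and \ref{th:complex}.
Section \ref{sec:alg} gives a greedy algorithm.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations and Lemmas}
We write $X[\cU]$ for the principal submatrix of $X$ on $\cU$, $\preceq$ for the positive
semidefinite order, $J_q$ for the $q\times q$ all-ones matrix, and $e_j$ for the $j$th
elementary symmetric polynomial. Singular values $\sigma_1\ge\sigma_2\ge\cdots$ are listed
in decreasing order. Put
\[
G:=AA^T+BB^T,\qquad K:=I_m-B^TG^{-1}B,\qquad Z:=B^TG^{-2}B .
\]
Throughout, $\cU=[m]\setminus\cS$ is the set of the $m-k$ discarded indices.

\begin{lemma}\label{lem:K}
\begin{enumerate}[\rm(a)]
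\item We have $0\preceq K\preceq I$ and $\dim\ker K=d$. If $1/y_1\le\dots\le1/y_N$ are the
nonzero eigenvalues of $K$, then $y_j\le1+\tau_j$.
\item The matrix $[A\ B_\cS]$ has rank $n$ if and only if $\lambda:=\lmin(K[\cU])>0$. In
that case $\|[A\ B_\cS]^\dagger\|_\xi^2\le\lambda^{-1}\|[A\ B]^\dagger\|_\xi^2$, with
equality if $\xi=2$ and $G=I$. Moreover,
\begin{equation}\label{eq:wood}
\|[A\ B_\cS]^\dagger\|_F^2=\Tr G^{-1}+\Tr\big(Z[\cU]K[\cU]^{-1}\big).
\end{equation}
\item Every singular matrix $K$ with $0\preceq K\preceq I$ arises from a pair with $G=I$
and $\tau_j=y_j-1$. If $K$ is a projection, one can take $A=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the columns of $V$ be an orthonormal basis of $\ker[A\ B]$, and let $R$ be the last
$m$ rows of $V$. Since $VV^T=I-[A\ B]^TG^{-1}[A\ B]$, we have $K=RR^T\preceq I$. The range
of $K$ is $\{x:Bx\in\operatorname{range}A\}$, which has dimension $m-d$. For $x$ in this
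range,
\[
x^TK^\dagger x=\|R^\dagger x\|^2=\min\{\|a\|^2+\|x\|^2:Aa+Bx=0\}
=\|x\|^2+\|A^\dagger Bx\|^2 .
\]
The Courant--Fischer theorem gives $y_j\le1+\tau_j$.

(b) Put $M=AA^T+B_\cS B_\cS^T=G-B_\cU B_\cU^T$. Both $G^{-1/2}MG^{-1/2}$ and $K[\cU]$ have
smallest eigenvalue $1-\|G^{-1/2}B_\cU\|_2^2$. In particular $M\succeq\lambda G$. When $M$
is invertible, $\|[A\ B_\cS]^\dagger\|_\xi^2$ is the largest eigenvalue or the trace of
$M^{-1}$. This gives the first claims, and \eqref{eq:wood} follows from
$M^{-1}=G^{-1}+G^{-1}B_\cU K[\cU]^{-1}B_\cU^TG^{-1}$.

(c) Let $\nu_1,\dots,\nu_n$ be the eigenvalues of $K$ below $1$, with orthonormal
eigenvectors forming the rows of $E$. Take $A=\diag(\sqrt{\nu_i})$ and
$B=\diag(\sqrt{1-\nu_i})E$.
\end{proof}

\subsection{Lower barrier function}
The next lemma is the barrier step of \cite{BSS}, in the form of \cite[Lemma 2.11]{XX}
applied to the characteristic polynomial of $H$.

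\begin{lemma}\label{lem:barrier}
Let $H\succ0$ have order at least $2$, and let $\delta>0$ satisfy $\Tr H^{-1}\le1/\delta$.
Then $H\succ\delta I$, and $R=(H-\delta I)^{-1}$ satisfies
$\Tr R-\Tr R^2/\Tr R\le\Tr H^{-1}$.
\end{lemma}

\subsection{Random matrices}
These facts are needed only for parts (ii) and (iv) of Theorem \ref{th:lower}.

\begin{lemma}[{\cite[Theorem 1.2]{Sza}, \cite[Theorem II.13]{DS}}]\label{lem:gauss}
Let $X\in\R^{p\times p}$ and $X'\in\R^{p\times2p}$ have independent standard Gaussian
entries. There are absolute constants $C_1,c_1>0$ such that, for $1\le j\le p/2$ and $t>0$,
\[
\mathbb P\big(\sigma_{p-j}(X)>C_1j/\sqrt p\big)\le C_1e^{-c_1j^2},\qquad
\mathbb P\big(\sigma_p(X')\le(\sqrt2-1)\sqrt p-t\big)\le e^{-t^2/2}.
\]
\end{lemma}

\begin{lemma}[{\cite{CS}, \cite[Lecture 14]{NS}}]\label{lem:free}
Let $0\preceq D_m\preceq I_m$ be diagonal matrices whose spectral distributions converge to
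$\mu$. Let $O$ be Haar distributed on $SO(m)$, and let $|\cU|/m\to1-\beta\in(0,1)$. Then the
expected spectral distribution of $(O^TD_mO)[\cU]$ converges to the measure $\mu'$ with
$R$-transform $R_{\mu'}(z)=R_\mu((1-\beta)z)$. Equivalently, the functions
$\Phi(x)=\int\frac{d\mu(t)}{t-x}$ and $\Psi(x)=(1-\beta)\int\frac{d\mu'(t)}{t-x}$ satisfy
\begin{equation}\label{eq:sub}
\Psi\big(x+\beta/\Phi(x)\big)=\Phi(x)\quad\text{for all sufficiently negative }x.
\end{equation}
\end{lemma}

\begin{lemma}[{\cite[Theorem 5.17]{Mec}}]\label{lem:conc}
Let $m\ge3$, and let $f:SO(m)\to\R$ be $\kappa$-Lipschitz for the Frobenius norm. Then
$\mathbb P(f\le\E f-t)\le\exp(-c_2mt^2/\kappa^2)$ for $t>0$, where $c_2>0$ is absolute.
\end{lemma}

\section{Proof of Theorem \ref{th:upper}}\label{sec:upper}

We first state the version for principal submatrices and deduce Theorem \ref{th:upper}
from it. Its proof occupies the rest of the section.

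\begin{theorem}\label{th:K}
Let $K\succeq0$ be an $m\times m$ matrix with nullity $d\le k<m$ and nonzero eigenvalues
$1/y_1\le\dots\le1/y_N$. Each of the following holds for some $\cU$ of size $m-k$.
\begin{enumerate}[\rm(i)]
\item Given $Z\succeq0$, we have $K[\cU]\succ0$ and
$\displaystyle\Tr\big(Z[\cU]K[\cU]^{-1}\big)\le\frac{m-k}{s+1}\cdot\frac{\sum_jy_j}{N}\,\Tr Z$.
\item Given $b>0$, we have $\lmin(K[\cU])\ge(k+1)/\Tr(K+bI)^{-1}-b$.
\item Given an integer $t\ge0$ with $(d+t)^{3/2}<k+1$, we have
$\displaystyle\lmin(K[\cU])\ge\frac{k+1-(d+t)^{3/2}}{m\,y_{t+1}}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Apply Theorem \ref{th:K} to the matrices $K$ and $Z$ of Lemma \ref{lem:K}. Part (i) follows
from \eqref{eq:wood}, because $\Tr Z\le\Tr G^{-1}=\|[A\ B]^\dagger\|_F^2$ and
$\sum_jy_j\le N+L$. For part (ii), note that
\[
\Tr(K+bI)^{-1}=\frac db+\sum_{j=1}^N\frac{y_j}{1+by_j}
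\]
is increasing in each $y_j$, and $y_j\le1+\tau_j$. As there are finitely many subsets, one
of them has $\lmin(K[\cU])\ge\lambda_*$. Taking $b$ small shows that $\lambda_*>0$, since
$k+1>d$. Now use Lemma \ref{lem:K}(b). Part (iii) follows from the same lemma and
$y_{t+1}\le1+\tau_{t+1}$.
\end{proof}

\subsection{Averaging with determinants}

\begin{proof}[Proof of Theorem \ref{th:K}(i)]
Put $u=m-k$. Let $\nu=(\nu_1,\dots,\nu_m)$ be the eigenvalues of $K$, with orthonormal
eigenvectors $q_i$. The sum of the principal $u\times u$ minors is invariant under
orthogonal conjugation. Apply this to $K+\epsilon Z$ in the basis $(q_i)$ and compare the
terms of order $0$ and $1$ in $\epsilon$:
\begin{equation}\label{eq:minors}
\sum_{|\cU|=u}\det K[\cU]=e_u(\nu),\qquad
\sum_{|\cU|=u}\Tr\big(Z[\cU]\adj K[\cU]\big)=\sum_{i=1}^mq_i^TZq_i\;e_{u-1}\big((\nu_j)_{j\ne i}\big).
\end{equation}
The first sum is positive because $u\le N$. The second has nonnegative terms and is at most
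$e_{u-1}(\nu)\Tr Z$. Hence some $\cU$ with $\det K[\cU]>0$ satisfies
\[
\Tr\big(Z[\cU]K[\cU]^{-1}\big)\le\frac{e_{u-1}(\nu)}{e_u(\nu)}\Tr Z
=\frac{e_{s+1}(y)}{e_s(y)}\Tr Z,
\]
where we used $N-u=s$. By Newton's inequalities, the numbers $e_j(y)/\binom Nj$ form a
log-concave sequence. Therefore
$e_{s+1}(y)/e_s(y)\le\frac{N-s}{s+1}\cdot\frac{e_1(y)}N$, and $N-s=m-k$.
\end{proof}

\subsection{Deleting indices under a barrier}

\begin{proof}[Proof of Theorem \ref{th:K}(ii)]
Start from $H=K+bI$ and put $\delta=1/\Tr H^{-1}$. Let $R=(H-\delta I)^{-1}$. If row and
column $i$ are deleted from $H-\delta I$, the inverse of the remaining matrix $H'$ has trace
$\Tr R-(R^2)_{ii}/R_{ii}$. Choose $i$ to maximize $(R^2)_{ii}/R_{ii}$. This ratio is at
least $\Tr R^2/\Tr R$, so Lemma \ref{lem:barrier} gives $H'\succ0$ and
$\Tr(H')^{-1}\le1/\delta$.

Repeat with $H'$ and the same $\delta$. After $k$ steps we obtain a positive definite matrix
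$K[\cU]+(b-k\delta)I$ whose inverse has trace at most $1/\delta$. Its smallest eigenvalue is
therefore at least $\delta$.
\end{proof}

\subsection{Rounding by a penalized determinant}

\begin{lemma}\label{lem:round}
Let $v_1,\dots,v_q\in\R^p$ with $q\le p(p+1)/2$, and let $x\in(0,1)^q$. There is
$\mathcal T\subseteq[q]$ such that
\[
\sum_{i\in\mathcal T}v_iv_i^T\succeq\sum_{i=1}^qx_iv_iv_i^T
\qquad\text{and}\qquad|\mathcal T|\le\sum_{i=1}^qx_i+p^{3/2}.
\]
\end{lemma}

\begin{proof}
If $p=1$, take $\mathcal T=[q]$. If all $v_i$ vanish, take $\mathcal T=\emptyset$. Otherwise
we work in the span of the $v_i$ and put
\[
z=\frac{\sqrt p+1}{\sqrt p-1},\qquad
Q_{\mathcal T}=\sum_{i\in\mathcal T}v_iv_i^T-\sum_{i=1}^qx_iv_iv_i^T .
\]
Note that $Q_{[q]}\succ0$. Among the sets with $Q_{\mathcal T}\succ0$, choose one that
maximizes $z^{-|\mathcal T|}\det Q_{\mathcal T}$, and let
$a_i=v_i^TQ_{\mathcal T}^{-1}v_i$.

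Adding an index $i\notin\mathcal T$ keeps the matrix positive definite and multiplies the
determinant by $1+a_i$. Hence $a_i\le z-1$ for $i\notin\mathcal T$. If $i\in\mathcal T$ and
$a_i<1$, then removing $i$ keeps the matrix positive definite and multiplies the determinant
by $1-a_i$. Hence $a_i\ge1-1/z$ for every $i\in\mathcal T$.

Put $\alpha=\sum_{i\in\mathcal T}(1-x_i)$ and $\beta=\sum_{i\notin\mathcal T}x_i$. Then
\[
p\ge\Tr\big(Q_{\mathcal T}^{-1}Q_{\mathcal T}\big)
=\sum_{i\in\mathcal T}(1-x_i)a_i-\sum_{i\notin\mathcal T}x_ia_i
\ge\frac{z-1}{z}(\alpha-z\beta),
\]
that is, $\alpha-z\beta\le p(\sqrt p+1)/2$. Since also $\alpha+\beta\le q\le p(p+1)/2$, we get
\begin{align*}
|\mathcal T|-\sum_ix_i=\alpha-\beta
&=\Big(1-\frac1{\sqrt p}\Big)(\alpha-z\beta)+\frac{\alpha+\beta}{\sqrt p}\\
&\le\frac{\sqrt p\,(p-1)}2+\frac{\sqrt p\,(p+1)}2=p^{3/2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:K}(iii)]
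Put $p=d+t$, so that $p\le k<m$. If $p=0$, the claim follows from $K\succeq I/y_1$.
Otherwise let the rows of $Y=[v_1\ \cdots\ v_m]\in\R^{p\times m}$ be orthonormal eigenvectors
for the $p$ smallest eigenvalues of $K$. Then $K\succeq(I-Y^TY)/y_{t+1}$, so
\begin{equation}\label{eq:proj}
y_{t+1}\lmin(K[\cU])\ge1-\|Y_\cU\|_2^2=\lmin(Y_\cS Y_\cS^T).
\end{equation}

Fix $0<\lambda<(k+1-p^{3/2})/m$. The polytope
$\{x\in[0,1]^m:\sum_ix_iv_iv_i^T=\lambda I\}$ contains $(\lambda,\dots,\lambda)$, so it has a
vertex $x$ with $\sum_ix_i\le\lambda m$. It is cut out of the cube by $p(p+1)/2$ equations,
so at most that many coordinates of $x$ lie in $(0,1)$. Apply Lemma \ref{lem:round} to these
coordinates, and add all indices with $x_i=1$. The resulting set $\cS$ satisfies
\[
Y_\cS Y_\cS^T\succeq\lambda I,\qquad|\cS|\le\lambda m+p^{3/2}<k+1 .
\]
Enlarge $\cS$ to size $k$ and use \eqref{eq:proj}. Since there are finitely many subsets, we
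may let $\lambda$ increase to $(k+1-p^{3/2})/m$.
\end{proof}

\section{Proof of Theorem \ref{th:lower}}\label{sec:lower}

By Lemma \ref{lem:K}(b) and (c), a lower bound on $\rho_2$ follows from any singular
$0\preceq K\preceq I$ for which every $K[\cU]$ of order $m-k$ has a small eigenvalue.

\subsection{The Frobenius norm}

\begin{proof}[Proof of Theorem \ref{th:lower}(i)]
The upper bound is Theorem \ref{th:upper}(i). For the lower bound, put $\nu=(1+L/N)^{-1}$ and
\begin{equation}\label{eq:ex1}
K=0_{d-1}\oplus\nu\Big(I_{N+1}-\frac{J_{N+1}}{N+1}\Big).
\end{equation}
Let $(A,B)$ be the pair of Lemma \ref{lem:K}(c), so that $\|A^\dagger B\|_F^2=L$. Let
$w\in\ker K$ be the unit vector that is constant on the second block and zero on the first.
If $K[\cU]$ is invertible, then $\cU$ lies in the second block. In that case the restriction
$w_\cU$ is an eigenvector of $K[\cU]$ with eigenvalue $\nu(s+1)/(N+1)$, so
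\[
w_\cU^TK[\cU]^{-1}w_\cU=\frac{m-k}{\nu(s+1)} .
\]

The vector $z=Bw$ has norm one and satisfies $B^Tz=w$ and $A^Tz=0$. Multiply $[A\ B]$ on the
left by $T_\epsilon=I-(1-\epsilon)zz^T$. This does not change $A$, $A^\dagger B$ or $K$. For
the new pair, $G=T_\epsilon^2$ and $Z=B^TT_\epsilon^{-2}B$, so $\epsilon^2\Tr G^{-1}\to1$ and
$\epsilon^2Z\to ww^T$ as $\epsilon\to0$. By \eqref{eq:wood},
$\rho_F\to1+\frac{m-k}{\nu(s+1)}$.
\end{proof}

\subsection{A prescribed spectrum}

\begin{proof}[Proof of Theorem \ref{th:lower}(ii)]
Let $D_m$ be diagonal with $d$ zeros and the entries $1/(1+\tau_j)$. Since
$\sum_j\tau_j=O(m)$, the comparison with \eqref{eq:XX} shows that $\lambda_*$ is bounded away
from zero. It therefore suffices to find $K=O^TD_mO$ with
$\max_\cU\lmin(K[\cU])\le\lambda_*+o(1)$.

By compactness we may pass to a subsequence on which the spectral distribution of $D_m$
converges to some $\mu$. Then $\mu(\{0\})\ge\alpha$. In the notation of Lemma \ref{lem:free},
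put
\[
\lambda_\infty=\sup_{x<0}\{x+\beta/\Phi(x)\}.
\]
Pointwise convergence in $b=-x$ gives $\liminf\lambda_*\ge\lambda_\infty$.

Fix $\epsilon>0$. We claim that $\mu'$ gives positive mass to
$(-\infty,\lambda_\infty+\epsilon)$. If not, both sides of \eqref{eq:sub} are analytic on
$x<0$, so they agree there. But the left side is at most $1/\epsilon$, while the right side is
at least $\alpha/|x|$. This is impossible as $x\to0$.

Let $\varphi(t)=\max\{\lambda_\infty+\epsilon-t,0\}$ and
$f_\cU(O)=\Tr\varphi\big((O^TD_mO)[\cU]\big)$. The law of $f_\cU$ does not depend on $\cU$.
By the claim and Lemma \ref{lem:free}, $\E f_\cU\ge c'm$ for some $c'>0$ and all large $m$.
By the Hoffman--Wielandt inequality, $f_\cU$ is $2\sqrt m$-Lipschitz. Lemma \ref{lem:conc}
gives
\[
\mathbb P(f_\cU=0)\le\exp(-c_2c'^2m^2/4).
\]
There are at most $2^m$ subsets. So for large $m$ some $O$ has $f_\cU(O)>0$, that is,
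$\lmin(K[\cU])<\lambda_\infty+\epsilon$, for every $\cU$.
\end{proof}

\subsection{A lattice obstruction}

\begin{proof}[Proof of Theorem \ref{th:lower}(iii)]
Identify the symmetric $n\times n$ matrices with $\R^D$, $D=n(n+1)/2$, through their entries on
and above the diagonal. The integer matrices form a lattice $\mathcal Z$ of covolume one. Put
\[
\Delta=n^{3/2}/20,\qquad\mathcal C=\{Y\succeq0:\Tr Y\le2\Delta\}.
\]
The multivariate gamma integral \cite[Theorem 2.1.12]{Mui} gives
\[
\int_{Y\succeq0}e^{-\Tr Y}dY=\pi^{n(n-1)/4}\prod_{j=1}^n\Big(\frac{j-1}2\Big)!\le(\pi n)^{D/2}.
\]
On $\mathcal C$ we have $1\le\exp\big(D-\frac D{2\Delta}\Tr Y\big)$. Hence
\[
\operatorname{vol}\mathcal C\le\Big(\frac{2e\Delta\sqrt{\pi n}}{D}\Big)^D
\le\Big(\frac{4e\sqrt\pi}{20}\Big)^D<1 .
\]
So the set $\Omega$ of matrices $X$ with $(X+\mathcal C)\cap\mathcal Z=\emptyset$ is nonempty.
It is also open and invariant under translation by $\mathcal Z$.

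Let $v$ run over the $n(n-1)$ sums and differences of two distinct standard basis vectors, taken
up to sign. The matrices $vv^T$ belong to $\mathcal Z$, have trace $2$, and span $\R^D$ because
$n\ge3$. Thus $\Omega$ contains a matrix $X=\sum_vx_vvv^T$ with rational $x_v\in(0,1]$. Since
$k\ge2n^2$, we can add a nonnegative integer to one $x_v$ so that
\[
k-\Delta\le\sum_vx_v<k+1-\Delta .
\]

Take a large integer $q$ with all $qx_v$ integral. Let $B_0$ contain each $v$ exactly $qx_v$
times, so that $m=q\sum_vx_v$ and $B_0B_0^T=qX\succ0$. For $|\cS|=k$, the matrix
$P=(B_0)_\cS(B_0)_\cS^T$ lies in $\mathcal Z$, and $\Tr(P-X)\le2\Delta$. As $X\in\Omega$, the
matrix $P-X$ is not positive semidefinite. Hence $B=(qX)^{-1/2}B_0$ has orthonormal rows and
$\lmin(B_\cS B_\cS^T)<1/q$ for every such $\cS$. Therefore $\rho_2>q>m/(k+1-\Delta)$.
\end{proof}

\subsection{The order of the spectral bound}

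\begin{proof}[Proof of Theorem \ref{th:lower}(iv)]
The upper bound follows from \eqref{eq:XX}. It is enough to bound $\Gamma_2^*$ from below by
each of the two terms separately.

Write $k+1=q_1+\dots+q_{s+1}$ with integers $q_a\ge\frac{k+1}{2(s+1)}$. Put
$\nu=(1+\frac L{s+1})^{-1}$ and
\[
K=\bigoplus_{a=1}^{s+1}\frac{\nu}{q_a}J_{q_a}\ \oplus\ I_{m-k-1}.
\]
This matrix has nullity $d$, and $\sum_j(y_j-1)=L$. Every $\cU$ meets one of the first $s+1$
blocks, so $K[\cU]$ has a diagonal entry $\nu/q_a$. Hence
\begin{equation}\label{eq:ex2}
\Gamma_2^*\ge\frac{k+1}{2(s+1)}\Big(1+\frac L{s+1}\Big),
\end{equation}
which accounts for the first term.

For the second term we use examples with $L=0$. Put $p=\min\{d,N\}$, and let $\eta\in(0,1)$ be a
small absolute constant. Suppose first that $s+1\ge\eta p$. If $p=N$, the second term is at most
$\frac{k+1}{\eta(s+1)}$, and \eqref{eq:ex2} suffices. If $p=d$, it is at most
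$(1+\frac1\eta)\frac N{s+1}$, and \eqref{eq:ex1} with $\nu=1$ gives
$\Gamma_2^*\ge\frac{N+1}{s+1}$.

Now suppose that $s+1<\eta p$, so that $p>1/\eta$. Put $j=\max\{s,\lceil C\sqrt p\rceil\}$, where
$C$ is a large absolute constant and $\eta$ is chosen after $C$. Then $j\le p/2$ and
\[
4^pC_1e^{-c_1j^2}+e^{-p/50}<1 .
\]
By Lemma \ref{lem:gauss} and a union bound, there is $X\in\R^{p\times2p}$ with
$XX^T\succeq\frac p{25}I$ such that every $p\times p$ submatrix $X_{\mathcal I}$ satisfies
\[
\sigma_{p-s}(X_{\mathcal I})^2\le\sigma_{p-j}(X_{\mathcal I})^2\le\theta:=C_1^2j^2/p .
\]
Form $W\in\R^{p\times m}$ by repeating each column of $X$ exactly $\lfloor m/2p\rfloor$ times and
appending zero columns. Since $m\ge2p$, we have $WW^T\succeq\frac m{100}I$.

If $p=d$, take $A=0$ and $B=W$. A full-rank selection of $p+s$ columns consists of some
$X_{\mathcal I}$ and $s$ further columns. By Weyl's inequalities,
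$\lmin(B_\cS B_\cS^T)\le\sigma_{p-s}(X_{\mathcal I})^2\le\theta$.

If $p=N$, take the projection $K=W^T(WW^T)^{-1}W\preceq\frac{100}mW^TW$. If $K[\cU]$ is
invertible, then $W_\cU$ consists of $p-s$ columns of some $X_{\mathcal I}$. Hence
$\sigma_{p-s}(W_\cU)^2\le\theta$ and $\lmin(K[\cU])\le100\theta/m$.

In both cases $\rho_2\ge mp/(100C_1^2j^2)$. This finishes the proof, because
$(k+1)N\le2dN\le2mp$ and $j^2=O((s+1)^2+p)$.
\end{proof}

\section{Proof of Theorem \ref{th:complex}}\label{sec:complex}

\subsection{Analytic martingales on the ternary tree}
Let $\omega=e^{2\pi i/3}$, and write $\langle f\rangle$ for the mean of the entries of a vector
$f$. Define subspaces $H_h\subseteq\C^{3^h}$ by $H_0=\C$ and
\[
H_h=\big\{(f_0,f_1,f_2)\in H_{h-1}^3:\
\langle f_0\rangle+\omega\langle f_1\rangle+\omega^2\langle f_2\rangle=0\big\}.
\]
Each $H_h$ contains the constant vectors. Its dimension is $n_h=3n_{h-1}-1=(3^h+1)/2$. Call a set
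$\cS$ of coordinates \emph{full} if the restriction $f\mapsto f_\cS$ is a bijection from $H_h$ to
$\C^\cS$. Call it \emph{thin} if restriction is a bijection from
$\{f\in H_h:\langle f\rangle=0\}$ to $\C^\cS$. These sets have $n_h$ and $n_h-1$ elements,
respectively.

\begin{lemma}\label{lem:split}
Let $h\ge1$, and let $\cS_0,\cS_1,\cS_2$ be the parts of $\cS$ in the three blocks of
coordinates. If $\cS$ is full, then two parts are full and one is thin. If $\cS$ is thin, then one
part is full and two are thin.
\end{lemma}

\begin{proof}
In either case $H_h\to\C^\cS$ is onto, so $H_{h-1}\to\C^{\cS_j}$ is onto. A mean-zero vector of
$H_{h-1}$ placed in block $j$, with zeros elsewhere, is a mean-zero vector of $H_h$. Hence
restriction to $\cS_j$ is injective on the mean-zero vectors of $H_{h-1}$. So $|\cS_j|$ is
$n_{h-1}$ or $n_{h-1}-1$, and $\cS_j$ is full or thin accordingly. Now compare cardinalities using
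$n_h=3n_{h-1}-1$.
\end{proof}

\begin{lemma}\label{lem:vectors}
If $\cS$ is thin, there is $f\in H_h$ with
\[
\langle f\rangle=1,\qquad f_\cS=0,\qquad\|f\|^2=6^h .
\]
If $\cS$ is full, there is $f\in H_h$ with
\[
\langle f\rangle=1,\qquad\|f_\cS\|^2=(3/2)^h,\qquad\|f\|^2=\tfrac12\big(6^h+(3/2)^h\big).
\]
\end{lemma}

\begin{proof}
For $h=0$ take $f=1$. Let $h\ge1$. By Lemma \ref{lem:split} and induction, each part $\cS_j$ has
such a vector $g_j\in H_{h-1}$. For $t\in\R$ and $a\in\{0,1,2\}$, put
\[
c_j=1+t\omega^{j-a},\qquad f=(c_0g_0,c_1g_1,c_2g_2).
\]
Since $\sum_j\omega^j=\sum_j\omega^{2j}=0$, we have $f\in H_h$ and $\langle f\rangle=1$. Moreover
$c_a=1+t$, and $|c_j|^2=1-t+t^2$ for $j\ne a$.

If $\cS$ is thin, let $\cS_a$ be its full part and take $t=-1$. Then $c_a=0$, so $f_\cS=0$ and
$\|f\|^2=2\cdot3\cdot6^{h-1}=6^h$.

If $\cS$ is full, let $\cS_a$ be its thin part and take $t=1/2$. Then
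$\|f_\cS\|^2=2\cdot\frac34(3/2)^{h-1}=(3/2)^h$, and
\[
\|f\|^2=\tfrac94\,6^{h-1}+2\cdot\tfrac34\cdot\tfrac12\big(6^{h-1}+(3/2)^{h-1}\big)
=\tfrac12\big(6^h+(3/2)^h\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:complex}]
Let the columns of $Y^*$ be an orthonormal basis of $H_h$. Then $Y_\cS$ is invertible exactly when
$\cS$ is full. For such $\cS$, write the vector of Lemma \ref{lem:vectors} as $f=Y^*v$. Then
$\|v\|=\|f\|$ and $Y_\cS^*v=f_\cS$, so
\[
\|Y_\cS^{-1}\|_2^2\ge\frac{\|f\|^2}{\|f_\cS\|^2}=\frac{4^h+1}2 .\qedhere
\]
\end{proof}

\subsection{The real case}
Let $H$ be a subspace of $\R^m$ or $\C^m$, and let $\varphi$ be a nonzero linear functional on $H$.
Consider the affine spaces
\[
\mathcal X=\{x\in H:\varphi(x)=1\},\qquad
\mathcal Y=\Big\{y:\sum_ix_iy_i=\varphi(x)\text{ for all }x\in H\Big\}.
\]
Call a point of either space \emph{basic} if no other point of that space is supported inside its
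support. There are finitely many basic points.

Take $H=H_h$ and $\varphi=\langle\cdot\rangle$. A basic $x$ vanishes on a thin set, and a basic $y$
is supported in a full set. So Lemma \ref{lem:vectors} gives $\|x\|^2\|y\|^2\ge6^h(2/3)^h=4^h$ for
all basic $x$ and $y$. This product drives the counterexample, and over $\R$ it cannot beat $m$.
The next statement extends the length--width inequality for networks \cite{Duf,Leh} to real
subspaces. An $\ell_1$ version is in \cite{Ful}.

\begin{proposition}\label{prop:real}
If $H\subseteq\R^m$, there are basic $x\in\mathcal X$ and $y\in\mathcal Y$ with
$\|x\|^2\|y\|^2\le m$.
\end{proposition}

\begin{proof}
Let $y^0\in\mathcal Y$. The points of $\mathcal Y$ that vanish where $y^0$ does, and weakly agree
with it in sign elsewhere, form a pointed polyhedron whose vertices are basic. Decomposing $y^0$ in
this polyhedron gives a random basic point $y$ of it with $\E|y_i|\le|y_i^0|$ for all $i$. The same
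holds for $\mathcal X$. In particular, for weights $l_i\ge0$, the minimum of $\sum_il_i|x_i|$ over
$\mathcal X$ is attained at a basic point.

Fix $\epsilon>0$. For a distribution $\pi$ on the basic points of $\mathcal X$, put
\[
l_i(\pi)=\frac{\E_\pi x_i^2}{\epsilon+\E_\pi|x_i|}\le\max_{x\in\operatorname{supp}\pi}|x_i| .
\]
By Kakutani's fixed point theorem, some $\pi$ is supported on minimizers of $\sum_il_i(\pi)|x_i|$.
Write $l_i=l_i(\pi)$, and let $\gamma$ be the minimum. Then
\[
\E_\pi\|x\|^2=\gamma+\epsilon\sum_il_i .
\]
The $l_i$ are bounded independently of $\epsilon$, so $\gamma$ is bounded away from zero for small
$\epsilon$.

We have $|\varphi(x)|\le\sum_il_i|x_i|/\gamma$ on $H$. By the Hahn--Banach theorem, some
$y^0\in\mathcal Y$ satisfies $|y_i^0|\le l_i/\gamma$ for all $i$. For $x\in\operatorname{supp}\pi$,
equality holds in $1=\sum_ix_iy_i^0\le\sum_il_i|x_i|/\gamma$. Hence $x_iy_i^0\ge0$ for all $i$.

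Let $y$ be the random basic point obtained from $y^0$. For $x\in\operatorname{supp}\pi$, the terms
of $\sum_ix_iy_i=1$ are nonnegative, so each is at most $1$. Thus $l_i|y_i|\le1$. Together with
$\E|y_i|\le l_i/\gamma$, this gives $\E y_i^2\le1/\gamma$. Therefore
\[
\E_\pi\|x\|^2\cdot\E\|y\|^2\le m\big(1+O(\epsilon)\big).
\]
Let $\epsilon\to0$ and use the finiteness of the set of basic points.
\end{proof}

Proposition \ref{prop:real} controls one functional at a time, so it does not imply the conjecture
of \cite{GTZ}. For real matrices with $m=2n$ and $k=n$, the worst case is known only to lie between
the orders $n$ and $n^2$. For complex matrices, Theorem \ref{th:complex} raises the lower exponent
from $1$ to $\log_34$.

\section{A deterministic greedy selection algorithm}\label{sec:alg}

Parts (i) and (ii) of Theorem \ref{th:upper} can be realized by selecting one column at a time. For
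$\cW\subseteq[m]$, put
\[
P(\cW)=\sum_{\substack{\cU\subseteq\cW\\|\cU|=m-k}}\det K[\cU],\qquad
Q(\cW)=\sum_{\substack{\cU\subseteq\cW\\|\cU|=m-k}}\Tr\big(Z[\cU]\adj K[\cU]\big).
\]
By \eqref{eq:minors}, both numbers are obtained from one eigendecomposition of $K[\cW]$.

\medskip\noindent\textbf{Algorithm 1.} The input is $A$, $B$, $k$, and for Rule 2 a number $b>0$.
\begin{enumerate}[1:]
\item Form $K$ and $Z$, and set $\cW=[m]$. For Rule 2, set $\delta=1/\Tr(K+bI)^{-1}$.
\item For $t=1,\dots,k$, delete from $\cW$ an index $i$ chosen by the selected rule.

\emph{Rule F.} Minimize $Q(\cW\setminus\{i\})/P(\cW\setminus\{i\})$ over the $i$ for which the
denominator is positive.

\emph{Rule 2.} Maximize $(R^2)_{ii}/R_{ii}$, where $R=(K[\cW]+(b-t\delta)I)^{-1}$.
\item Output $\cS=[m]\setminus\cW$.
\end{enumerate}

\begin{theorem}
With Rule F, the output satisfies the bound of Theorem \ref{th:upper}(i), and Step 2 uses at most
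$km$ eigendecompositions of order at most $m$. With Rule 2, the output satisfies the bound of Theorem
\ref{th:K}(ii), and Step 2 uses $k$ matrix inversions.
\end{theorem}

\begin{proof}
Rule 2 is the procedure in the proof of Theorem \ref{th:K}(ii). For Rule F, we have
\[
\sum_{i\in\cW}P(\cW\setminus\{i\})=(|\cW|-m+k)P(\cW),
\]
and the same identity holds for $Q$. All terms are nonnegative, so an admissible $i$ exists and
$Q/P$ never increases. The initial value of $Q/P$ was bounded in the proof of Theorem \ref{th:K}(i).
The final value is $\Tr(Z[\cW]K[\cW]^{-1})$, so \eqref{eq:wood} gives the claim.
\end{proof}

\end{document}
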